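\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\KK{\mathsf{K}}
\newcommand\ee{\mathrm{e}}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}

\title[The dimension of the set of Trott numbers]{On the dimension of the set of numbers with matching continued fraction and base $b$ expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A number in $(0,1)$ is a Trott number in base $b$ if its base $b$ expansion is obtained by writing its partial quotients one after another. Allaart, Jackson, Jones and Lambert found the bases in which such numbers exist, showed that there are then uncountably many, and conjectured that they form a set of positive Hausdorff dimension. We prove this conjecture. Moreover, we give a variational formula for the exact dimension of the set of Trott numbers which have limiting block frequencies and irrationality exponent $2$. This dimension is at least $\log_b\frac{1+\sqrt2(b-1)}{b}$, and is asymptotic to $\frac12\log_b2$. We also show that there are normal Trott numbers in each of these bases.
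\end{abstract}

\maketitle

\section{Introduction}

When two numeration systems come from unrelated dynamical systems, a condition on one expansion of a number is expected to say little about the other. The best known result of this kind is Furstenberg's intersection conjecture for two integer bases, proved by Shmerkin \cite{Shmerkin} and Wu \cite{Wu}. This paper concerns a set in which the continued fraction and the base $b$ expansion are not restricted separately, but are required to reproduce each other.

The problem goes back to Trott \cite{Trott}, who searched by computer for numbers whose partial quotients, with zero allowed, are their decimal digits. We use the formulation of Allaart, Jackson, Jones and Lambert \cite{AJJL}.

\begin{definition}
Let $b\geq2$, and for $a\in\NN$ let $\hat a$ be the string of base $b$ digits of $a$. The set $T_b$ of {\em Trott numbers} consists of all irrationals $x=[0;a_1,a_2,\dots]$ such that $x=(0.\hat a_1\hat a_2\dots)_b$.
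\end{definition}

The main theorem of \cite{AJJL} says that $T_b$ is uncountable if $b$ belongs to
\[
\Gamma:=\{3\}\cup\{k^2+r:\ 1\leq r\leq k\},
\]
and empty otherwise. The partial quotients constructed there grow too fast to give positive dimension. Its authors conjectured that $\dim_HT_b>0$ for $b\in\Gamma$, and that $\dim_HT_b\to0$ as $b\to\infty$; their upper bounds tend to about $0.8643$. We know of no later progress on either question.

To state our results we need a pressure function. Let $q(a_1,\dots,a_k)$ be the denominator of $[0;a_1,\dots,a_k]$. For a string of digits $w$, and a shift-invariant probability measure $\nu$ on $\{0,\dots,b-1\}^\NN$, put
\[
Z_w(s):=\sum_{\hat a_1\dots\hat a_k=1w}q(a_1,\dots,a_k)^{-2s},\qquad
P_\nu(s):=\lim_{n\to\infty}\frac1n\sum_{|w|=n}\nu[w]\log_bZ_w(s).
\]
(The digit $1$ is prefixed so that $w$ may begin with $0$.) The function $P_\nu$ has a unique zero $\delta(\nu)$. Writing $h(\nu)\in[0,1]$ for the entropy of $\nu$ in base $b$, we define
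\[
d(\nu):=\delta(\nu)+h(\nu)-1,\qquad D_b:=\sup_\nu d(\nu).
\]
One should think of $\delta(\nu)$ as the dimension gained by choosing where to cut the digits into partial quotients, and of $1-h(\nu)$ as the dimension lost by prescribing their statistics.

A number is {\em generic} for $\nu$ if each string $w$ occurs in its expansion with limiting frequency $\nu[w]$. Let $T_b^*$ be the set of Trott numbers that have irrationality exponent $2$ and in which every string has a limiting frequency. Our main result is:

\begin{theorem}\label{thm:main}
For every $b\in\Gamma$,
\[
\dim_HT_b\ \geq\ \dim_HT_b^*\ =\ D_b\ \geq\ \log_b\frac{1+\sqrt2\,(b-1)}{b}\ >\ 0.
\]
Furthermore, $D_b\sim\frac12\log_b2$ as $b\to\infty$.
\end{theorem}

This proves the first conjecture of \cite{AJJL}. For example, $\dim_HT_2>0.271$ and $\dim_HT_{10}>0.137$. The lower bound comes from a more precise statement.

\begin{theorem}\label{thm:generic}
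Let $b\in\Gamma$, and let $\nu$ be ergodic with $d(\nu)>\frac18\log_b2$. Then the numbers in $T_b^*$ that are generic for $\nu$ form a set of Hausdorff dimension $d(\nu)$.
\end{theorem}

The uniform Bernoulli measure $\nu_0$ satisfies $d(\nu_0)\geq\frac{b-1}{2b}\log_b2$. Thus even the Trott numbers that are normal in base $b$ have positive dimension. Without any assumption on frequencies, we still obtain the right order of magnitude.

\begin{theorem}\label{thm:upper}
The numbers in $T_b$ with irrationality exponent $2$ form a set of Hausdorff dimension at most $\log_b2$.
\end{theorem}

So the second conjecture holds once the very well approximable numbers are removed. We expect that $\dim_HT_b=D_b$ for $b\in\Gamma$, but we prove neither this nor the second conjecture for the whole of $T_b$; see Remark \ref{rem:open}.

The paper is organized as follows. Section \ref{sec:pressure} treats the pressure and estimates $D_b$. Section \ref{sec:Fourier} adapts the Fourier decay method of Bourgain and Dyatlov \cite{BD} to non-stationary continued fractions. Section \ref{sec:slicing} derives from it an inequality of Furstenberg type. In Section \ref{sec:control} we use this inequality to control the digits of a continued fraction by the choice of cuts. The lower bounds are proved in Section \ref{sec:lower}, and the upper bounds in Section \ref{sec:upper}.

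\section{Notation and the pressure function}\label{sec:pressure}

From now on $\log$ means $\log_b$, and we put $\beta:=\log2$ and $\ee(x):=e^{2\pi ix}$. Implied constants may depend on $b$. The digits of a real number are those of its fractional part, and expansions never end in an infinite run of the digit $b-1$.

A {\em string} is a finite sequence of digits, and a {\em word} is a finite sequence of positive integers. For a word $u=(a_1,\dots,a_k)$, let $\bar u$ be its reversal, let $\hat u:=\hat a_1\dots\hat a_k$, and let $|u|$ be the length of $\hat u$. We call $u$ a {\em parsing} of $\hat u$. Put
\begin{gather*}
M_u(z):=[0;a_1,\dots,a_{k-1},a_k+z],\qquad [u]:=M_u(0),\\
I(u):=M_u([0,1]),\qquad t(u):=2\log q(u).
\end{gather*}
The following facts are standard. The length of $I(u)$ lies between $b^{-t(u)}/2$ and $b^{-t(u)}$. We have $t(\bar u)=t(u)\leq2|u|$ and $|u|=O(t(u)+1)$. At most $2q$ words have $q(u)=q$. An interval of length $b^{-j}$, $j\geq1$, meets only $O(j)$ of the $I(u)$ with $t(u)\leq j$, since it meets $O(1)$ for each number of entries. Finally,
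\[
t(uu')=t(u)+t(u')+\psi(u,u'),\qquad \psi(u,u'):=2\log(1+[\bar u][u'])\in[0,2].
\]
Iterating this gives
\begin{equation}\label{eq:sum}
t(u_1\cdots u_k)=\sum_{i=1}^kt(u_i)+\sum_{i=1}^{k-1}\psi(u_i,u_{i+1})+O\Big(\sum_{i=2}^{k-1}b^{-t(u_i)}\Big).
\end{equation}

A {\em frame} is a map $f(z)=\theta+\rho z/(1+yz)$ on $[0,1]$, where $\theta$ is real, $1\leq|\rho|\leq b$ and $0\leq y\leq1$. Direct calculation shows that
\begin{equation}\label{eq:frame}
\begin{gathered}
f(M_u(z))=f([u])\pm\frac{b^{\chi}z}{1+y'z},\\
y'=M_{\bar u}(y),\qquad \chi=\log|\rho|-t(u)-2\log(1+y[u]),
\end{gathered}
\end{equation}
the sign being that of $(-1)^k\rho$. Hence $f_u:=b^{j(u)}f\circ M_u$ is a frame, where $j(u):=\lceil-\chi\rceil=t(u)+O(1)$. In particular, $b^{\lceil t(u)\rceil}M_u$ is a frame.

The {\em $\nu$-discrepancy} of a string $w$ is
\[
\Delta_\nu(w):=\sum_{v}(2b)^{-|v|}\max_{w'}\big|\#_v(w')-\nu[v]\,|w'|\big|.
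\]
Here $v$ runs over all nonempty strings, $w'$ runs over the substrings of $w$, and $\#_v$ counts occurrences of $v$. Note that $\Delta_\nu(w)\leq|w|$ and $\Delta_\nu(ww')\leq\Delta_\nu(w)+\Delta_\nu(w')+O(1)$. Our objects will often depend on a suppressed parameter tending to infinity. We then call $w$ {\em $\nu$-typical} if $|w|\to\infty$ and $\Delta_\nu(w)=o(|w|)$. A statement proved for all such sequences is automatically uniform.

\begin{lemma}\label{lem:pressure}
\begin{enumerate}[(i)]
\item For $0\leq s\leq2$ the limit $P_\nu(s)$ exists. It is continuous in $(\nu,s)$, affine in $\nu$, and convex and strictly decreasing in $s$. Moreover,
\[
P_\nu(0)\leq\beta,\qquad P_\nu(s)\geq(1-\nu[0])\beta-2s,\qquad P_\nu(1)\leq-h(\nu).
\]
Thus $\delta(\nu)\in[0,1]$ is well defined and continuous in $\nu$.
\item If $w$ is $\nu$-typical of length $n$, then $\log Z_{w'}(s)=P_\nu(s)|w'|+o(n)$ for all substrings $w'$. Each $w'$ has at most $b^{\delta(\nu)j+o(n)}$ parsings $u$ with $t(u)\leq j$.
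\item If $d(\nu)>0$, then $\lambda(\nu):=-P_\nu'(\delta(\nu)+)>1$. Consequently $P_\nu(s)\geq\delta(\nu)-s$ for $s\leq\delta(\nu)$, and $\delta(\nu)\leq\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A parsing of $1w$ is given by the set of nonzero digits of $w$ before which we cut. So parsings of $1ww'$ correspond to pairs of parsings of $1w$ and $1w'$. Under this correspondence $t$ is additive up to $O(1)$, because a single entry with $\ell$ digits has $t=2\ell+O(1)$. Hence
\[
\log Z_{ww'}(s)=\log Z_w(s)+\log Z_{w'}(s)+O(1).
\]
It follows that the limit exists, with error $O(1/n)$ uniformly in $\nu$ and $s$. The bounds on $t(u)$ in terms of $|u|$ now give all of (i) but the last inequality. That one follows from Jensen's inequality, since $\sum_{|w|=n}Z_w(1)\leq\sum_{q\leq b^{n+1}}2/q=O(n)$.

For (ii), cut $w'$ into blocks of a large fixed length and average over the position of the first cut. This gives the first claim. The second follows on taking $s=\delta(\nu)$, since $\sum_{\hat u=w'}q(u)^{-2s}\asymp Z_{w'}(s)$ when $w'$ begins with a nonzero digit.

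In (iii) we have $h(\nu)>1-\delta(\nu)\geq0$. Convexity gives $\lambda(\nu)(1-\delta(\nu))\geq-P_\nu(1)\geq h(\nu)$, so $\lambda(\nu)>1$. The rest follows from convexity and $P_\nu(0)\leq\beta$.
\end{proof}

We shall also use that every invariant $\nu$ is a weak limit of ergodic measures of entropy at least $h(\nu)$. (Concatenate independent $\nu$-distributed blocks of a large length, and shift at random.) In particular, $D_b$ is the supremum of $d(\nu)$ over ergodic $\nu$.

\begin{lemma}\label{lem:Db}
We have $D_b\geq\log\frac{1+\sqrt2(b-1)}{b}$ and $D_b\geq\beta/4$. As $b\to\infty$, $D_b\sim\beta/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pressure}, $\delta(\nu)\geq(1-\nu[0])\beta/2$. Taking $\nu=\nu_0$ gives $D_b\geq\frac{b-1}{2b}\beta$. Next, let $S=1+\sqrt2(b-1)$, and let $\nu$ be the Bernoulli measure with weight $1/S$ on $0$ and $\sqrt2/S$ on each other digit. Then $h(\nu)=\log S-(1-\nu[0])\beta/2$, so $d(\nu)\geq\log(S/b)$.

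For an upper bound, put $\tilde 0=b$ and $\tilde\jmath=j$ for the other digits $j$. Then $q(u)$ is at least the product of $\tilde\jmath$ over the digits of $\hat u$. So $P_\nu(s)\leq\beta-2s\sum_j\nu[j]\log\tilde\jmath$. Let $H_b=\sum_{j=1}^b1/j$. If $d(\nu)>0$, then by Jensen's inequality
\[
1-\beta<h(\nu)\leq\sum_j\nu[j]\log\tilde\jmath+\log H_b.
\]
For large $b$ this gives $d(\nu)\leq\delta(\nu)\leq\beta/(2-2\log(2H_b))$, and $\log(2H_b)\to0$.
\end{proof}

\section{Two estimates for random continued fractions}\label{sec:Fourier}

The one deep result that we need is the following form, due to Orponen, de Saxc\'e and Shmerkin, of a sum-product theorem of Bourgain \cite{Bourgain}. It is the case of equal exponents in the main theorem of \cite{OSS}; the regularized energy used there is at most a constant times the double integral below.

\begin{lemma}[\cite{OSS}]\label{lem:OSS}
Let $0<s<1$, and let $k>1/s$ be an integer. There is $\eps_0>0$ such that the following holds when $|\omega|$ is large. If $\mu_1,\dots,\mu_k$ are probability measures on $[-1,1]$ with
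\[
\iint\big(|x-y|+|\omega|^{-1}\big)^{-s}d\mu_j(x)\,d\mu_j(y)\leq|\omega|^{\eps_0}\qquad(1\leq j\leq k),
\]
then $\big|\int\ee(\omega x_1\cdots x_k)\,d\mu_1\cdots d\mu_k\big|\leq|\omega|^{-\eps_0}$.
\end{lemma}

Let $0<\gamma\leq1$. A sequence $U_1,U_2,\dots$ of independent random words is {\em $(\gamma,n)$-spread} if $\gamma n\leq t(U_i)\leq n$ and $\PP(U_i=u)\leq b^{-\gamma n}$ for all $i$ and $u$. A finite sequence of this kind can be prolonged by independent copies of $U_1$. Throughout this section $(U_i)$ is $(\gamma,n)$-spread, $n$ is sufficiently large, and constants may depend on $\gamma$.

\begin{lemma}\label{lem:Frostman}
Let $U=U_1\cdots U_m$, where $m\leq\infty$, and let $J$ be an interval with $|J|\geq b^{-mn}$. Then $\PP([U]\in J)\leq b^n|J|^{\gamma/4}$. For finite $m$ the same holds for $[\bar U]$.
\end{lemma}

\begin{proof}
We may assume $|J|=b^{-H}$ with $H>4n$. Let $i=\lfloor H/(n+2)\rfloor$, so that $i\leq m$ and $in\geq H/2$. Then $t(U_1\cdots U_i)\leq H$. There are $O(n)^i$ possibilities for the numbers of entries of $U_1,\dots,U_i$. For each of them, only $O(1)$ values of $(U_1,\dots,U_i)$ give an interval $I(U_1\cdots U_i)$ that meets $J$. So the probability is at most $O(n)^ib^{-\gamma in}\leq b^{-\gamma H/4}$. The reversed words are spread as well.
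\end{proof}

The proof of the next lemma follows the scheme of \cite[Theorem 2]{BD}.

\begin{lemma}\label{lem:decay}
There are $L\geq1$ and $\eps>0$, depending only on $b$ and $\gamma$, such that $X:=[U_1U_2\cdots]$ satisfies
\[
|\EE\,\ee(\xi\phi(X))|\leq|\xi|^{-\eps}\qquad\mbox{for }|\xi|\geq b^{Ln},
\]
whenever $\frac14\leq|\phi'|\leq b$ and $|\phi''|\leq2b$ on $[0,1]$. In particular, $\phi$ may be any frame.
\end{lemma}

\begin{proof}
Let $s=\gamma/16$, and fix $k$ and $\eps_0$ as in Lemma \ref{lem:OSS}. Write $|\xi|=b^H$, $m=\lfloor H/(12kn)\rfloor$ and $H_0=\gamma mn/4$. Then $H_0\asymp H$, and $H_0/n$ is as large as we wish if $L$ is large.

Join the first terms of $(U_i)$, $m$ at a time, into words $A_0,B_1,A_1,\dots,B_k,A_k$. Each of these has $4H_0\leq t\leq2mn$. The {\em class} of $B_j$ consists of $\lfloor t(B_j)\rfloor$ and the parity of its number of entries; there are $O(H)$ classes. Let $C$ be the shortest concatenation of the following terms for which
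\[
t(C)+\sum_jt(A_j)+\sum_j\lfloor t(B_j)\rfloor\geq H-H_0.
\]
Put $W=A_0B_1\cdots B_kA_kC$ and write $X=M_W(Z)$. Let $\mathcal F$ be generated by the $A_j$, the classes of the $B_j$, and the terms making up $C$. Given $\mathcal F$, the variables $B_1,\dots,B_k,Z$ are independent. If $Z'$ is a conditionally independent copy of $Z$, then by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
\big|\EE(\ee(\xi\phi(X))\mid\mathcal F)\big|^2\leq\EE\big(\ee(\xi\phi(M_WZ)-\xi\phi(M_WZ'))\mid\mathcal F\big).
\end{equation}
On $I(W)$ we have $\phi'=\phi'([A_0])+O(b^{-4H_0})$, and also $[\bar W]=[\overline{A_kC}]+O(b^{-4H_0})$. By \eqref{eq:sum} and \eqref{eq:frame}, the phase on the right of \eqref{eq:CS} is therefore
\[
\omega\,\zeta_1(B_1)\cdots\zeta_k(B_k)+O(b^{-3H_0}),\qquad
\zeta_j(B):=b^{\lfloor t(B)\rfloor-t(B)-\psi(A_{j-1},B)-\psi(B,A_j)}.
\]
Here $1/(16b)\leq\zeta_j\leq1$, the number $\omega$ depends only on $\mathcal F,Z,Z'$, and $b^{H_0-n}\ll|\omega|/|Z-Z'|\ll b^{H_0}$. By Lemma \ref{lem:Frostman}, $b^{H_0/2}\leq|\omega|\leq b^{2H_0}$ outside an event of probability $O(b^{n-\gamma H_0/16})$.

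It remains to check the energy condition. Let $B,B'$ be independent unconditioned copies of $B_j$, and let $b^{-2H_0}\leq\sigma\leq1$. By Lemma \ref{lem:Frostman}, $|[\bar B]-[\bar B']|\geq\sigma^{1/2}$ except with probability $O(b^n\sigma^{\gamma/8})$. When this holds, $\log\zeta_j(B)-\log\zeta_j(B')$ is a monotone function of $[A_j]$ whose derivative has size $\gg\sigma^{1/2}$. So $|\zeta_j(B)-\zeta_j(B')|\leq\sigma$ confines $[A_j]$ to an interval of length $O(\sigma^{1/2})$. Altogether, this inequality has probability $O(b^n\sigma^{\gamma/8})$. Hence
\[
\mathcal E_j:=\EE_{B,B'}\big(|\zeta_j(B)-\zeta_j(B')|+b^{-2H_0}\big)^{-s}
\]
has expectation $O(b^n)$. Conditioning $B$ and $B'$ on the class of $B_j$ multiplies $\mathcal E_j$ by at most $p^{-2}$, where $p$ is the probability of that class, and $\EE(1/p)=O(H)$. By Markov's inequality for the square root, the conditioned energy is at most $b^{\eps_0H_0/2}$ except with probability $O(Hb^{n/2-\eps_0H_0/4})$. Outside the exceptional events, Lemma \ref{lem:OSS} bounds the average over $B_1,\dots,B_k$ in \eqref{eq:CS} by $b^{-\eps_0H_0/2}+O(b^{-3H_0})$. For large $L$, all these bounds are negative powers of $|\xi|$.
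\end{proof}

The second estimate says that $t$ of a long random word is almost uniformly distributed at fine scales.

\begin{lemma}\label{lem:flat}
There is $L_1=L_1(b,\gamma)$ with the following property. For each $k\in\NN$ there is $R$ such that, for large $n$, any word $u'$, any $y\in[0,1]$ and $U=U_1\cdots U_R$, the variable
\[
t(Uu')+2\log(1+y[Uu'])
\]
lies in any given interval of length $b^{-kn}$ with probability at most $b^{(L_1-k)n}$.
\end{lemma}

\begin{proof}
Write $U=B_0\cdots B_l$, where each $B_i$ consists of $\lceil3k/\gamma\rceil$ terms and $l$ is chosen below. By \eqref{eq:sum}, our variable differs by $O(b^{-3kn})$ from one of the form
\[
\Xi=\sum_{i=0}^lg_i(B_i)+\sum_{i=1}^l\psi(B_{i-1},B_i).
\]
Thus $|\EE\,\ee(\omega\Xi)|\leq\prod_i\|\mathcal T_i\|$, where $\mathcal T_i$ is the operator with kernel $\ee(\omega\psi)$ from the $L^2$ space of $B_i$ to that of $B_{i-1}$. The Hilbert--Schmidt norm of $\mathcal T_i\mathcal T_i^*$ gives
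\[
\|\mathcal T_i\|^4\leq\EE_{B,B'}\big|\EE_{B_i}\ee\big(\omega\psi(B,B_i)-\omega\psi(B',B_i)\big)\big|^2,
\]
where $B,B'$ are independent copies of $B_{i-1}$.

Let $b^{(L_1-1)n}\leq|\omega|\leq b^{kn}$, with $L_1$ large. By Lemma \ref{lem:Frostman}, $|[\bar B]-[\bar B']|\geq|\omega|^{-1/2}$ except with probability $O(|\omega|^{-\gamma/16})$. In that case the phase is $\xi\phi([B_i])$, where $|\xi|\gg|\omega|^{1/2}$ and $\phi'(z)=(1+[\bar B]z)^{-1}(1+[\bar B']z)^{-1}$. Prolonging $B_i$ to an infinite sequence changes the phase by $O(|\omega|^{-2})$. So Lemma \ref{lem:decay} yields $\|\mathcal T_i\|\leq|\omega|^{-\eps'}$, for some $\eps'=\eps'(b,\gamma)>0$. Take $l\geq2/\eps'$. By Esseen's inequality \cite{Esseen}, $\Xi$ lies in an interval of length $O(b^{-kn})$ with probability
\[
\ll b^{-kn}\int_{|\omega|\leq b^{kn}}|\EE\,\ee(\omega\Xi)|\,d\omega\ll b^{(L_1-1-k)n}.\qedhere
\]
\end{proof}

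\section{A slicing inequality}\label{sec:slicing}

Trott numbers are not invariant under any obvious map, so we need a pointwise inequality. It is convenient to state it in terms of Kolmogorov complexity, in the spirit of \cite{LS}. Let $K(p\mid Y)$ be the prefix complexity of a finite object $p$ given $Y$, measured in base $b$ digits. We use the following standard facts \cite{LV}.
\begin{itemize}
\item At most $b^j$ objects have $K(p\mid Y)\leq j$, and they can be enumerated from $Y$ and $j$.
\item If $p$ lies in a set of size at most $b^j$ that can be enumerated from $Y$, then $K(p\mid Y)\leq j+O(\log j)$.
\item $K(p,p'\mid Y)=K(p\mid Y)+K(p'\mid p,Y)$, up to an error logarithmic in the lengths of $p$ and $p'$.
\end{itemize}

Suppose that for infinitely many integers $N$ we are given a frame $f$ with rational parameters, a finite object $Y$ that includes $f$, a word $a$, and a point $x\in f(I(a))$. Assume that $t(a)=N+o(N)$ and that all entries of $a$ are $b^{o(N)}$. For $0\leq\tau\leq1$, let $A_\tau$ be the longest prefix of $a$ with $t(A_\tau)\leq\tau N$. For $J=[\sigma,\tau]$, define $u_J$ by $A_\tau=A_\sigma u_J$. Let $v_J$ be the string of digits of $x$ in the places $(\sigma N,\tau N]$, and put $z_J=(u_J,v_J)$.

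All complexities will be conditional on $Y$, which we omit from the notation. Fix a nonprincipal ultrafilter on the set of $N$'s, and let $\KK$ be the limit of $K/N$ along it. Then $\KK(u_J)\leq|J|$ and $\KK(v_J)\leq|J|$. So
\[
F(\tau):=\KK(A_\tau)
\]
is nondecreasing and Lipschitz, with $F(0)=0$ and $F(1)=\KK(a)$.

\begin{proposition}\label{prop:slicing}
For almost every $\tau\in[0,1]$,
\[
F'(\tau)\leq\max\Big\{0,\ \limsup_{\eta\downarrow0}\frac{\KK(z_{[\tau,\tau+\eta]})}{\eta}-1\Big\}.
\]
\end{proposition}

The proof borrows from Wu \cite{Wu} and Austin \cite{Austin} the idea that the slope of a slice carries no entropy, so that a count over directions can be used. For two integer bases the slope is equidistributed by an irrational rotation. Here Lemma \ref{lem:flat} takes over that role.

\begin{proof}
{\em Step 1: Magnification.} Let $(y_\tau,\chi_\tau)$ be the pair $(y',\chi)$ in \eqref{eq:frame} for $u=A_\tau$. For $J=[\sigma,\tau]$,
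\begin{equation}\label{eq:cocycle}
y_\tau=M_{\bar u_J}(y_\sigma),\qquad \chi_\tau=\chi_\sigma-t(u_J)-2\log(1+y_\sigma[u_J]).
\end{equation}
Let $S_\tau^r$ be this pair rounded to $\lfloor rN\rfloor$ places. Then $\KK(S^r_\tau)\leq2r$. By \eqref{eq:cocycle}, $\KK(S_\tau^r\mid S_\sigma^r,u_J)=0$ and $\KK(S_\sigma^r\mid S_\tau^r)=O(|J|)$.

Let $p_J$ stand for either $u_J$ or $z_J$. The supremum of $\sum_i\KK(p_{J_i})$ over finite partitions of $J$ into intervals is additive in $J$ and at most $2|J|$. So it equals $\int_J\varphi$ for some bounded $\varphi$. For fixed $r>0$, consider the continuous functions
\[
g_\eta(\tau):=\eta^{-1}\KK(p_{[\tau,\tau+\eta]}\mid S_\tau^{r\eta})\qquad(0\leq\tau\leq1-\eta),
\]
extended by $0$ to $[0,1]$. We can describe $p_J$ in consecutive blocks of length $\eta$, paying for the pair $S^{r\eta}$ only once. Averaging over the position of the first block gives $\KK(p_J)\leq\int_Jg_\eta+O_r(\eta)$. Summing over a partition, we get $\liminf_{\eta\to0}\int_0^1g_\eta\geq\int_0^1\varphi$. On the other hand,
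\[
g_\eta(\tau)\leq\eta^{-1}\KK(p_{[\tau,\tau+\eta]})\leq\eta^{-1}\int_\tau^{\tau+\eta}\varphi,
\]
and the right side tends to $\varphi$ in $L^1$. So all three functions tend to $\varphi$ in $L^1$. The same is true if $\eta$ is replaced by a fixed multiple of $\eta$, and $\tau$ is translated by a fixed multiple of $\eta$. Along a suitable sequence $\eta_i\to0$ we thus have almost everywhere convergence, for all rational $r$ and all rational multiples at once.

Fix a point $\tau\in(0,1)$ of convergence at which $\gamma:=F'(\tau)$ exists and is positive. Let $\alpha$ and $\zeta$ be the values of $\varphi(\tau)$ for $p=u$ and $p=z$. It suffices to show that $\gamma\leq\zeta^*:=\max\{0,\zeta-1\}$.

For each $i$ choose a very large $N$ at which the first $i$ of the relevant ultralimits are nearly attained, and put $n=\lfloor\eta_iN\rfloor$. We can arrange that $\log N=o(n)$ and that the entries of $a$ are $b^{o(n)}$. Relabel the parameter $\tau+\sigma\eta_i$ as $\sigma$, and let a tilde denote rounding to $n$ places. Then, for every interval $J=[\sigma,\sigma']$ with rational endpoints,
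\begin{gather}
K(u_J)\ \mbox{ and }\ K(u_J\mid\tilde y_\sigma,\tilde\chi_\sigma)\ \mbox{ equal }\ \alpha|J|n+o(n),\label{eq:H1}\\
K(z_J)\ \mbox{ and }\ K(z_J\mid\tilde y_\sigma,\tilde\chi_\sigma)\ \mbox{ equal }\ \zeta|J|n+o(n),\label{eq:H2}\\
K(u_{[0,1]}\mid A_0)=\gamma n+o(n).\label{eq:H3}
\end{gather}
In particular $0<\gamma\leq\alpha\leq1$. We say that $p$ {\em determines} $p'$ if $K(p'\mid p)=o(n)$.

\medskip
{\em Step 2: The slope is random.} Let $k$ be even, and take $L_1$ and $R$ from Lemma \ref{lem:flat}, with $\alpha/4$ and $k/2$ in place of $\gamma$ and $k$. Put $\sigma=-1-R/k$, and write $u_{[\sigma,0]}=u_1\cdots u_Ru'$, where the $u_j$ belong to intervals of length $1/k$ and $u'=u_{[-1,0]}$. Let $E$ be the set of words $u$ with
\[
n/(2k)\leq t(u)\leq2n/k,\qquad K(u)\leq\alpha n/k+o(n),
\]
the error term being chosen so that all $u_j$ lie in $E$. As $E$ is enumerable, \eqref{eq:H1} gives $\#E=b^{\alpha n/k+o(n)}$. So independent uniform elements of $E$ are $(\alpha/4,2n/k)$-spread.

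Given $\tilde y_\sigma$, $\tilde\chi_\sigma$, $u'$ and $\tilde\chi_0$, we can enumerate the tuples in $E^R$ that satisfy the second equation of \eqref{eq:cocycle} to within $O(b^{-n})$. They include $(u_1,\dots,u_R)$, and by Lemma \ref{lem:flat} there are $O(b^{2L_1n/k-n}(\#E)^R)$ of them. Hence
\[
K(u_{[\sigma,0]}\mid\tilde y_\sigma,\tilde\chi_\sigma)\leq\alpha n+K(\tilde\chi_0\mid u')+\Big(\frac{\alpha R}{k}+\frac{2L_1}{k}-1\Big)n+o(n).
\]
The left side is $\alpha(1+R/k)n+o(n)$, and $k$ is arbitrary. So $K(\tilde\chi_0\mid u')\geq n-o(n)$. Since $u'$ determines $\tilde y_0$, also $K(\tilde\chi_0\mid\tilde y_0)\geq n-o(n)$. Expanding $K(\tilde\chi_0,z_{[0,1]}\mid\tilde y_0)$ in both orders and using \eqref{eq:H2}, we obtain
\begin{equation}\label{eq:random}
K(\tilde\chi_0\mid\tilde y_0,z_{[0,1]})\geq n-o(n).
\end{equation}

\medskip
{\em Step 3: Counting directions.} Let $j_0=\lfloor\tau N\rfloor$ and write $x=f(M_{A_0}(X))$. By \eqref{eq:frame}, the point
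\[
\Big(\frac{X}{1+y_0X},\ b^{j_0}x-\lfloor b^{j_0}x\rfloor\Big)\in[0,1]^2
\]
lies on a line of slope $\kappa_0=\pm b^{j_0+\chi_0}$, where $1\ll|\kappa_0|\leq b^{o(n)}$. Given $A_0$ there are only $b^{o(n)}$ possibilities for this line. Let $p$ be the point rounded to $n$ places, and let $p|_j$ be its rounding to $j$ places. Given $\tilde y_0$, the objects $p|_j$ and $z_{[0,j/n]}$ determine each other. So \eqref{eq:H2} gives
\[
K(p\mid p|_j,\tilde y_0)\leq\zeta(n-j)+o(n),\qquad\mbox{uniformly for }0\leq j\leq n.
\]
Let $\mathcal P$ be the set of all points of $(b^{-n}\ZZ)^2\cap[0,1]^2$ that satisfy these inequalities. It is enumerable from $\tilde y_0$, and a square of side $b^{-j}$ contains at most $b^{\zeta(n-j)+o(n)}$ of its points.

Let $M=\lceil|\kappa_0|\rceil+1$. For $\kappa\in b^{-n}\ZZ\cap[-M,M]$, let $\mathcal P_\kappa$ consist of the points of $\mathcal P$ within vertical distance $10Mb^{-n}$ of the line through $p$ with slope $\kappa$. A point at distance about $b^{-j}$ from $p$ lies in at most $b^{j+o(n)}$ of these sets. Therefore
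\[
\sum_\kappa\#\mathcal P_\kappa\leq\sum_{j=0}^nb^{j+\zeta(n-j)+o(n)}\leq b^{(1+\zeta^*)n+o(n)}.
\]
Let $\eps>0$. The slopes with $\#\mathcal P_\kappa>b^{(\zeta^*+\eps)n}$ number at most $b^{(1-\eps)n+o(n)}$, and can be enumerated from $p$ and $\tilde y_0$. Since $\tilde\kappa_0$ determines $\tilde\chi_0$, \eqref{eq:random} shows that $\tilde\kappa_0$ is not one of them.

Now, given $A_0$ and the true line, enumerate the points of $\mathcal P$ within vertical distance $2Mb^{-n}$ of that line. They include $p$, and they all lie in $\mathcal P_{\tilde\kappa_0}$. Hence $K(u_{[0,1]}\mid A_0)\leq(\zeta^*+\eps)n+o(n)$, and \eqref{eq:H3} gives $\gamma\leq\zeta^*+\eps$.
\end{proof}

\section{Controlling the digits}\label{sec:control}

Given a frame $f$ and a string $w$, we want parsings $u$ of $w$ for which the digits of $f(z)$, $z\in I(u)$, have prescribed statistics. In this section $w$ begins with a nonzero digit and has length $n\to\infty$. The frame $f$ is arbitrary and may depend on $n$.

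\subsection{Resetting}

The first method produces only normal digits, but it asks very little of $w$. Fix $c_0>0$. For a string $w'$, let $\ell(w')$ be the least integer $\ell\geq\sqrt n$ such that any $\ell$ consecutive digits of $w'$ include at least $c_0\ell$ nonzero ones.

\begin{lemma}\label{lem:reset}
There is $C_0=C_0(b,c_0)$ with the following property. If $w'$ is a prefix of $w$ with $|w'|\geq C_0\ell(w)$, then $w$ has a parsing $u$ with $t(u)\geq3n/2$ such that, for all $z\in I(u)$, the digits of $f(z)$ in the places from $C_0\ell(w')$ to $t(u)$ have $\nu_0$-discrepancy $o(n)$.
\end{lemma}

\begin{proof}
Cut $w$, before nonzero digits, into groups containing between $8$ and $15$ nonzero digits each. For each group toss a coin, and either keep the group whole or cut it before its fifth nonzero digit. Every entry of the resulting parsing $u$ has at least four digits, so $t(u)\geq3n/2$.

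The groups are shorter than $\ell:=\ell(w)$. Join them into strings of length between $\ell$ and $3\ell$. Each of these contains at least $c_0\ell/15$ groups, so their parsings are $(\gamma,6\ell)$-spread for some $\gamma=\gamma(b,c_0)$. Prolong the sequence, let $X\in I(u)$ and $L$ be as in Lemma \ref{lem:decay}, and put $C_0=6L$. Expanding the square, as in \cite{DEL}, gives for all integers $k\neq0$ and $m\leq2n$
\[
\EE\Big|\sum_{C_0\ell\leq j<m}\ee(kb^jf(X))\Big|^2\leq m+2\sum_{j\geq1}jb^{-\eps(j-1)}=O(n).
\]
Apply Chebyshev's inequality to finitely many $k$ and to $m$ in a grid of spacing a small multiple of $n$, and refine slowly. With probability $1-o(1)$, the sums are $o(n)$ for each fixed $k$, uniformly in $m$. For $m\leq t(u)$, replacing $X$ by any $z\in I(u)$ changes them by $O(|k|)$. By Weyl's criterion, the places from $C_0\ell(w)$ to $t(u)$ have discrepancy $o(n)$.

The groups contained in $w'$ give a prefix $u'$ of $u$ with $t(u')\geq\frac32(|w'|-\ell)\geq C_0\ell(w)$. The same argument, applied to these groups with $\ell(w')$ in place of $\ell$, deals with the places from $C_0\ell(w')$ to $t(u')$.
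\end{proof}

\subsection{Steering}

Now let $\nu$ and $\nu'$ be ergodic measures with
\[
d(\nu)>0\qquad\mbox{and}\qquad\gamma:=\delta(\nu)+h(\nu')-1>0.
\]
Both have positive entropy, and hence no atoms. We write $\delta=\delta(\nu)$ and $\lambda=\lambda(\nu)$, and we assume that $w$ is $\nu$-typical. Our goal is the following.

\begin{proposition}\label{prop:steer}
There are at least $b^{\gamma\lambda n-o(n)}$ parsings $u$ of $w$ such that $t(u)=\lambda n+o(n)$ and, uniformly in $u$ and $z\in I(u)$, the first $\lfloor t(u)\rfloor$ digits of $f(z)$ are $\nu'$-typical.
\end{proposition}

\begin{lemma}\label{lem:parse}
There are an integer $m=\lambda n+o(n)$ and a set $E$ of $b^{\delta m+o(n)}$ parsings of $w$, each having $\lfloor t(u)\rfloor=m$ and all entries $b^{o(n)}$.
\end{lemma}

\begin{proof}
Let $N_m$ be the number of parsings with $\lfloor t(u)\rfloor=m$. By Lemma \ref{lem:pressure}(ii), $\log N_m\leq P_\nu(s)n+sm+o(n)$, and for each $s$ equality holds for some $m$. Take this $m$ for $s=\delta+\eps$. Comparing with $s=\delta$ and $s=\delta+2\eps$ gives
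\[
\frac{P_\nu(\delta+\eps)-P_\nu(\delta+2\eps)}{\eps}-o(1)\leq\frac mn\leq\frac{P_\nu(\delta)-P_\nu(\delta+\eps)}{\eps}+o(1).
\]
Letting $\eps\to0$ slowly proves the lemma, apart from the bound on the entries. To obtain that as well, cut $w$ before nonzero digits into $k$ nearly equal parts, where $k\to\infty$ so slowly that the parts are typical. Apply what we have proved to each part, concatenate, and keep the most frequent value of $\lfloor t(u)\rfloor$.
\end{proof}

Regard $\nu'$ as a measure on $\mathbb R/\ZZ$, and put
\[
\Omega_m(x):=\sup_g\Big|\sum_{j=0}^{m-1}g(b^jx)-m\int g\,d\nu'\Big|,
\]
the supremum being over $1$-Lipschitz functions on $\mathbb R/\ZZ$. As $\nu'$ has no atoms, the first $m$ digits of $x$ are $\nu'$-typical if and only if $\max_{j\leq m}\Omega_j(x)=o(m)$. Adding $kb^{-i}$ to $x$, where $k$ is an integer with $|k|<b$, changes $\Omega_m(x)$ by at most $1$. Adding $O(b^{-m})$ changes it by $O(1)$.

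We first treat most values of the parameter $\theta$ of the frame.

\begin{lemma}\label{lem:most}
For $0<\eps<\gamma$ there is $c=c(b,\eps)>0$ such that the following holds for large $n$. Let $m$ and $E$ be as in Lemma \ref{lem:parse}, and let the parameters $\rho$ and $y$ of $f$ be rational. Then, for all but at most $b^{(1-c)m}$ values $\theta\in b^{-m}\ZZ\cap[0,1)$, at least $b^{(\gamma-\eps)m}$ words $u\in E$ satisfy $\Omega_m(f([u]))\leq\eps m$.
\end{lemma}

\begin{proof}
By the ergodic and Shannon--McMillan--Breiman theorems, there is a set $V$ of $b^{h(\nu')m+o(m)}$ $\nu'$-typical strings of length $m$, all of whose substrings $v$ satisfy $\nu'[v]=b^{-h(\nu')|v|+o(m)}$. Let $E_\theta$ be the set of $u\in E$ for which the first $m$ digits of $f([u])$ form a string in $V$. Each pair in $E\times V$ arises from exactly one $\theta$, so
\[
\sum_\theta\#E_\theta=b^{(1+\gamma)m+o(m)}.
\]
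Take $\theta$ with $\#E_\theta$ maximal, put $Y=(f,E,V)$, and choose $a\in E_\theta$ with $K(a\mid Y)\geq\log\#E_\theta$. Apply Proposition \ref{prop:slicing} with $N=m$ and $x=f([a])$. By Lemma \ref{lem:pressure}(ii) and the choice of $V$, we have $\KK(z_J)\leq(\delta+h(\nu'))|J|$. So $F(1)\leq\gamma$, that is, $\#E_\theta\leq b^{\gamma m+o(m)}$.

It follows that $\#E_\theta\geq b^{(\gamma-\eps)m}$ for $b^{m-o(m)}$ values of $\theta$. By the bounded differences inequality \cite{McD}, applied to the Hamming distance from this set, all but $b^{(1-c)m}$ values of $\theta$ differ from one of these in at most $\eps m/2$ digits. Such a change alters $\Omega_m(f([u]))$ by at most $\eps m/2$.
\end{proof}

To pass to every frame, we apply Lemma \ref{lem:most} along many short pieces of $w$. If exceptional values of $\theta$ came up often, Proposition \ref{prop:slicing} would be violated.

\begin{proof}[Proof of Proposition \ref{prop:steer}]
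Changing $f$ by $O(b^{-3n})$, we may assume that its parameters are rational. Fix a small $\eps>0$. There is $\eps_1>0$ such that every sufficiently long string $w_i$ that begins with a nonzero digit and has $\Delta_\nu(w_i)\leq\eps_1|w_i|$ admits an integer $m_i$ and a set $E_i$ of parsings with the following properties: $|m_i-\lambda|w_i||\leq\eps|w_i|$, $\lfloor t\rfloor=m_i$ on $E_i$, and the conclusion of Lemma \ref{lem:most} holds. Fix a large $n_1>1/\eps$, and call such a string {\em regular} if $n_1\leq|w_i|\leq2n_1$.

Go through $w$ from left to right. At a nonzero digit, cut off a regular string if one starts there and is followed by a nonzero digit. Otherwise advance to the next nonzero digit. This divides $w$ into regular pieces and the gaps between them. A place lies in a gap only if the attempt failed at the last nonzero digit up to that place. By the ergodic theorem, the $\nu$-probability of such a failure tends to $0$ as $n_1\to\infty$. As $w$ is typical, we may thus assume that gaps occupy at most $\eps|w'|+o(n)$ places of any substring $w'$. In particular each gap has length $o(n)$.

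We parse the pieces in turn. A gap is taken as a single entry. Suppose that the word $A$ has been built, and that the next piece $w_i$ is regular. Truncate the parameters $\theta\bmod1$, $\rho$ and $y$ of the frame $f_A$ to $m_i$ places, and put $g_i=\lceil b^{(\gamma-\eps)m_i}\rceil$. Call the piece {\em bad} if the truncated $\theta$ is exceptional in Lemma \ref{lem:most}, and in that case allow any fixed $g_i$ words of $E_i$. Otherwise allow $g_i$ of the words provided by that lemma. The list of allowed words is to depend only on $w_i$ and the truncated parameters.

In this way we obtain $\prod g_i\geq b^{\gamma\lambda n-O(\eps n)}$ parsings $a$ of $w$, all with $t(a)=\lambda n+O(\eps n)$. Let $Y$ consist of $f$, the pieces, the exceptional sets and all the lists. Keep those $a$ for which $K(a\mid Y)\geq\sum\log g_i-1$; they are at least half of the total. We claim that for these, the bad pieces have total length $O(\eps n)$.

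Take any sequence of such $a$, and apply Proposition \ref{prop:slicing} with $N=\lfloor t(a)\rfloor$ and $x=f([a])$. Let $\mathsf G(J)$ be the ultralimit of $N^{-1}\sum\log g_i$ over the regular pieces in $u_J$, and $\mathsf B(J)$ that of $N^{-1}\sum m_i$ over the bad ones. Both are additive and at most $|J|$. We have $\KK(u_J)\leq\mathsf G(J)$, with equality for $J=[0,1]$. Hence $F(\tau)=\mathsf G([0,\tau])$, and $F'\geq\gamma-O(\eps)>0$ almost everywhere.

Next we describe $z_J$ piece by piece. We keep track of $j(A)$, and of the parameters $\rho$ and $y$ of $f_A$ to $5n_1$ places. By \eqref{eq:frame}, updating them costs $O(1)$ digits per piece. For a gap, we list the corresponding digits of $x$. For a regular piece, we say whether it is bad, and give the truncated $\theta$ and the position of the chosen word $u$ in its list. This takes $m_i+\log g_i+O(1)$ digits, and $cm_i$ fewer if the piece is bad. It gives $b^{j(A)}x\bmod1$ to within $O(b^{-m_i})$, which leaves $O(1)$ possibilities for the digits of $x$ in the places $(j(A),j(Au)]$. Therefore
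\[
\KK(z_J)\leq|J|+\mathsf G(J)-c\,\mathsf B(J)+O(|J|/n_1).
\]
Since $F'>0$, Proposition \ref{prop:slicing} shows that $\mathsf B$ has density $O(1/(cn_1))$ almost everywhere. As $c$ does not depend on $n_1$, the claim follows for large $n_1$.

At a regular piece that is not bad, $\Omega_{m_i}(b^{j(A)}f(z))\leq\eps m_i+O(1)$ for all $z\in I(a)$. Using the trivial bound at the other pieces and summing, we get $\Omega_j(f(z))=O(\eps n)$ for all $j\leq t(a)$. Finally, let $\eps\to0$ slowly.
\end{proof}

\section{Proof of the lower bound for $b\in\Gamma$}\label{sec:lower}

Fix $b\in\Gamma$ and an ergodic $\nu$ with $d(\nu)>\beta/8$. In this section we prove:

\begin{proposition}\label{prop:lower}
The numbers in $T_b^*$ that are generic for $\nu$ form a set of Hausdorff dimension at least $d(\nu)$.
\end{proposition}

\subsection{Getting started}

Call a word $W$ {\em consistent} if the expansion of every $x\in I(W)$ begins with $\hat W$, followed by a nonzero digit. The {\em queue} of $W$ is the range of places $(|W|,\lceil t(W)\rceil]$. Roughly speaking, it holds the digits that are already decided but not yet parsed. The initial words in the next lemma are those of \cite{AJJL}, where the case $\ell=4$ is used for $b=3$.

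\begin{lemma}\label{lem:seed}
For all large $\ell$ there is a consistent word $W$ with $|W|=\ell+O(1)$ and $t(W)=2\ell+O(1)$ such that, for every $x\in I(W)$, all digits in the queue except the last $O(1)$ are nonzero.
\end{lemma}

\begin{proof}
Let $b=k^2+r$ with $1\leq r\leq k$. Put $\omega=rb^\ell/k-b/(kr)$, $a=\lceil\omega\rceil-1$ and $W=(k,a)$. Then $a$ has $\ell$ digits, and $x=M_W(z)$ satisfies
\[
b^{\ell+1}x-kb^\ell-a=(\omega-a)-\frac bk\Big(\frac{b^\ell}{k(a+z)+1}-\frac1r\Big).
\]
Since $b/r\geq k+1$, we have $k(a+z)+1<k\omega+k+1\leq rb^\ell$. So the term subtracted is positive, and it is $O(b^{-\ell})$. Hence the first $\ell-O(1)$ digits after $\hat W$ are those of the non-terminating expansion of $\omega-a\in(0,1]$. All remainders in that expansion are positive multiples of $1/(kr)>1/b$, so none of its digits is zero.

For $b=3$, take $a=(3^\ell+7)/2$ and $W=(1,1,a)$. Then
\[
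3^{\ell+2}x-4\cdot3^\ell-a=1-\frac{9(4+z)}{3^\ell+8+2z},
\]
so $\hat W$ is followed by $\ell-O(1)$ twos.
\end{proof}

We may not be able to steer from $\nu_0$ to $\nu$ at once, but finitely many steps suffice.

\begin{lemma}\label{lem:chain}
There are $r\geq1$ and ergodic measures $\nu_1,\dots,\nu_r=\nu$ such that $\delta(\nu_i)+h(\nu_j)>1$ whenever $0\leq i,j\leq r$ and $j\leq i+1$.
\end{lemma}

\begin{proof}
Let $\kappa=1-h(\nu)$, so that $\delta(\nu)=d(\nu)+\kappa$ and $\kappa\leq\beta$. For $0\leq p\leq1$, the measure $\nu^p=p\nu+(1-p)\nu_0$ has entropy $1-p\kappa$. By Lemma \ref{lem:pressure},
\begin{align*}
P_{\nu^p}(p\kappa)&\geq p(\delta(\nu)-p\kappa)+(1-p)(\beta/2-2p\kappa)\\
&=p\,d(\nu)+(1-p)(\beta/2-p\kappa)\geq p\,d(\nu)-\beta(1-p)(p-\tfrac12).
\end{align*}
This is clearly positive for $p\leq\frac12$. For $p>\frac12$ it is positive because $(1-p)(p-\frac12)\leq\frac1{16}$. Thus $\delta(\nu^p)>p\kappa$ on $[0,1]$. By continuity, the measures $\nu^{i/r}$ satisfy the required inequalities for large $r$. Replace those with $0<i<r$ by nearby ergodic measures of no smaller entropy.
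\end{proof}

\subsection{Moves and rounds}

Let $c_0=\frac12\min_i(1-\nu_i[0])$, and fix $\Lambda\in(1,\frac32)$ smaller than every $\lambda(\nu_i)$. Constants may now depend on the $\nu_i$. We shall assign {\em types} $i\in\{0,\dots,r\}$ to ranges of places. The discrepancy of a range of type $i$ is the largest $\nu_i$-discrepancy of its digits, over all $x\in I(W)$.

A {\em move} from a consistent word $W$ reads an initial part of the queue, together with any zeros directly after it. It then appends to $W$ a parsing $u$ of the string $w$ so read. To see that this makes sense, suppose that every $x\in I(W)$ has a nonzero digit beyond place $j$. Then $I(W)$ contains no multiple of $b^{-j}$, so the first $j$ digits are constant on $I(W)$. In all our moves, the unread part of the queue is much longer than any run of zeros in the queue. So $w$ and the digit after it do not depend on $x$, and $Wu$ is consistent.

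The places added to the queue form the {\em output} of the move. Up to $O(1)$ places, they carry the first $t(u)$ digits of $f(z)$, where $z\in I(u)$ and $f$ is the frame $b^{\lceil t(W)\rceil}M_W$. There are two kinds of moves.
\begin{itemize}
\item A {\em reset} uses one parsing with $t(u)\geq3|w|/2$, chosen to minimize the discrepancy in Lemma \ref{lem:reset}. Its output has type $0$.
\item A {\em steering move} from type $i$ to type $j\leq i+1$ allows a set $G$ of parsings. With $\lambda=\lambda(\nu_i)$ and $\gamma=\delta(\nu_i)+h(\nu_j)-1$, its {\em error} is the least $\eps$ such that $\log\#G\geq(\gamma\lambda-\eps)|w|$ and, for all $u\in G$, both $|t(u)-\lambda|w||$ and the discrepancy of the output are at most $\eps|w|$. We choose $G$ with least error. By Proposition \ref{prop:steer}, the error tends to $0$ if $w$ is $\nu_i$-typical.
\end{itemize}
Resets, and steering moves with small error, preserve the inequality $t(W)\geq\Lambda|W|$.

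Errors could build up under repeated steering. We prevent this by letting a short window of resets travel through the queue. Let $\eta>0$ be small, and put $C_1=2\cdot3^{r+1}$. A consistent word $W$ with $N:=|W|$ and $t(W)\geq\Lambda N$ is {\em $(\eta,\eps)$-arranged} if its queue is divided into consecutive ranges
\[
Q_{r-1},\dots,Q_0,\ Q_*,\ B\qquad\mbox{of types}\qquad r-1,\dots,0,\ 0,\ r,
\]
all of discrepancy at most $\eps N$, and all except $B$ of length between $\eta N/C_1$ and $C_1\eta N$. A {\em round} consists of the following moves.
\begin{enumerate}[(1)]
\item For $i=r-1,\dots,0$, read $Q_i$ and steer to type $i+1$. Call the output $Q'_{i+1}$.
\item Read $Q_*$ and the first $\lfloor\eta N\rfloor$ places of $B$, and reset, taking for $w'$ the part read from $Q_*$. Call the last $\lfloor\eta N\rfloor$ places of the output $Q'_*$, and the others $Q'_0$.
\item Read the rest of $B$, and then $Q'_r$, in portions of length between $\eta^2N$ and $2\eta^2N$. Steer each portion to type $r$. The outputs together form $B'$.
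\end{enumerate}
The new queue is $Q'_{r-1},\dots,Q'_0,Q'_*,B'$, so another round can follow.

\begin{lemma}\label{lem:cycle}
For each small $\eta$ there are $R_\eta\in\NN$ and $\eps_\eta>0$ with the following property. From any $(\eta,\eps_\eta)$-arranged word $W$ with $|W|\geq1/\eps_\eta$ one can perform $R_\eta$ rounds, in which all steering moves have error at most $\eta^3$. Every resulting word is both $(\eta,\eps')$-arranged and $(\eta/2,\eps')$-arranged, where $\eps'\to0$ as $|W|\to\infty$.
\end{lemma}

\begin{proof}
The number $R_\eta$ is specified below and depends only on $\eta$, so the number of moves is bounded. If the initial discrepancies were $o(|W|)$, then by induction on the moves all errors would be $o(1)$, and all discrepancies would remain $o(|W|)$. So we can choose $\eps_\eta$ such that the following holds in each of the $R_\eta$ rounds, with $N$ the value of $|W|$ at its start. All errors are at most $\eta^3$, all runs of zeros in the queue are shorter than $\eta^3N$, and $C_0\ell(w)\leq\eta^3N$ at the reset.

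A round multiplies $|W|$ by a factor between $\Lambda$ and $3$. So, up to a relative error $O(\eta)$, the ratio $|Q_*|/(\eta|W|)$ lies in $[\frac13,1]$ after one round, and $|Q_i|/(\eta|W|)$ lies in $[3^{-i-1},3^{i+1}]$ after $i+2$ rounds. From round $r+1$ on, the conditions on lengths therefore hold for both $\eta$ and $\eta/2$.

Now let $|W|\to\infty$ with $\eps_\eta$ fixed, and call a range {\em fresh} if its discrepancy is $o(|W|)$. We must show that the whole queue becomes fresh. By Lemma \ref{lem:reset}, $Q'_*$ is always fresh, and $Q'_0$ is fresh if $Q_*$ is. A steering move has fresh output if the range it reads and the range after it are fresh, since then only $o(|W|)$ extra zeros are read. So all the ranges $Q'_*,Q'_0,\dots,Q'_r$ are fresh from round $r+2$ on.

After that round, $B$ consists of an initial part of length $l_1$ and a fresh part of length $l_2\gg\eta|W|$. Consider a later round, and write $\lambda=\lambda(\nu)$. If $l_1\leq\lfloor\eta N\rfloor$, the reset reads all of the initial part, and the queue is fresh from then on. Otherwise, since $l_1\leq N$ and $|Q'_r|\gg\eta N$, the new lengths satisfy
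\begin{align*}
l_1'&\leq(\lambda+2\eta^3)(l_1-\eta N+4\eta^2N)\leq\lambda(1-\eta/2)\,l_1,\\
l_2'&\geq(\lambda-2\eta^3)(l_2+|Q'_r|-4\eta^2N)\geq\lambda(1-\eta/4)\,l_2.
\end{align*}
So $l_1/l_2$, which starts at $O(1/\eta)$, decreases geometrically. As $l_2\leq N$, the first case occurs within a number of rounds depending only on $\eta$. This determines $R_\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix a small $\eta_0$, and start from the word in Lemma \ref{lem:seed}. Two resets with $w'=w$, each reading half of the original queue, give a queue of type $0$ and discrepancy $o(\ell)$. Steer it, half at a time, to type $1$, then to type $2$, and so on up to type $r$. From type $r$ we can steer to any type. So one more pass through the queue, cut into suitable parts, yields an $(\eta_0,o(1))$-arranged word as $\ell\to\infty$.

Call the $R_\eta$ rounds of Lemma \ref{lem:cycle} an {\em $\eta$-cycle}. For $\eta=\eta_0,\eta_0/2,\dots$, choose $N_\eta\geq1/\eps_\eta$ so large that any word with $|W|\geq N_\eta$ produced by an $\eta$-cycle or a $2\eta$-cycle is $(\eta,\eps_\eta)$-arranged. Begin with an $(\eta_0,\eps_{\eta_0})$-arranged word with $|W|\geq N_{\eta_0}$. Run cycles forever, halving $\eta$ at the end of a cycle whenever $|W|\geq N_{\eta/2}$. The choices allowed in the steering moves generate a tree of consistent words, on which $\eta\to0$ uniformly as $|W|\to\infty$.

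Each infinite branch defines a Trott number $x$. In a round, the outputs of (1) and (2) have total length $O(\eta N)$, and those of (3) have total $\nu$-discrepancy $O(\eta N)$. Since $N$ grows geometrically from round to round, $x$ is generic for $\nu$. Each move reads only $O(\eta N)$ digits. So $\log a_{k+1}=o(\log q(a_1,\dots,a_k))$, which means that $x$ has irrationality exponent $2$.

Let $\mu$ be the measure obtained by dividing mass equally among the choices at each move. A move in (3) has $\log\#G\geq(d(\nu)-O(\eta))t(u)$ for all $u\in G$, and the other moves of a round increase $t$ by $O(\eta N)$. So each word $W$ in the tree has mass at most $b^{-(d(\nu)-o(1))t(W)}$. For large $j$, every branch contains a word with $j-o(j)\leq t(W)\leq j$. An interval of length $b^{-j}$ meets only $O(j)$ of the corresponding intervals $I(W)$, so its measure is at most $b^{-(d(\nu)-o(1))j}$. The mass distribution principle completes the proof.
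\end{proof}

\section{The upper bounds}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Let $x\in T_b$ have irrationality exponent $2$, and let $x|_N$ be the string of its first $N$ digits. Then $\limsup_NK(x|_N)/N\leq\beta$. If $x$ is generic for an invariant measure $\nu$, then $\limsup_NK(x|_N)/N\leq\max\{0,d(\nu)\}$.
\end{proposition}

\begin{proof}
We use the setting of Section \ref{sec:slicing}. Let $f$ be the identity, let $Y=f$, and let $a$ be the longest prefix of the continued fraction of $x$ with $t(a)\leq N$. The conditions on $a$ hold because the exponent is $2$. The word $A_\tau$ and the first $\tau N$ digits of $x$ determine each other, up to $o(N)$ digits. So we can choose the ultrafilter such that $F(1)$ is the upper limit in question.

Let $p(\tau)$ be the ultralimit of $|A_\tau|/N$. This function is Lipschitz and strictly increasing. As $x$ is a Trott number, $\hat u_{[\sigma,\tau]}$ is the string of digits of $x$ in the places $(p(\sigma)N,p(\tau)N]$, up to $o(N)$ places at the ends. We bound $F'(\tau)$ for almost every $\tau$, in three cases.

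Suppose $p(\tau)>\tau$. Then $A_\tau$ determines the first $p(\tau)N$ digits, and hence $A_{\tau'}$ for all $\tau'$ slightly larger than $\tau$. So $F'(\tau)=0$.

Suppose $p(\tau)=\tau$. At almost every such point, $p'(\tau)=1$. Then for $J=[\tau,\tau+\eta]$ we have $\KK(v_J\mid u_J)=o(\eta)$, and so $\KK(z_J)\leq\eta+o(\eta)$. Proposition \ref{prop:slicing} gives $F'(\tau)=0$ again.

Finally, suppose $p(\tau)<\tau$. Choose a rational $\tau_0\in(p(\tau),\tau)$, and add $A_{\tau_0}$ to $Y$. By the chain rule, this does not change $F'$ on $(\tau_0,1)$. For a short interval $J=[\tau,\tau+\eta]$, the string $\hat u_J$ is now determined by $Y$. It has at most $2^{|u_J|}$ parsings, so $F'(\tau)\leq\beta p'(\tau)$. If $x$ is generic for $\nu$, then $\KK(u_J)\leq\delta(\nu)\eta$ by Lemma \ref{lem:pressure}(ii). Also $\KK(v_J)\leq h(\nu)\eta$, by coding long blocks according to their frequencies. So Proposition \ref{prop:slicing} gives $F'(\tau)\leq\max\{0,d(\nu)\}$.

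Both claims follow by integration. For the first, note that $p$ maps the set $\{\tau\in[0,1]:p(\tau)<\tau\}$ injectively into $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:generic} and \ref{thm:upper}]
At most $b^{sN}$ strings have complexity at most $sN$. So the numbers with $\limsup_NK(x|_N)/N<s$ form a set of Hausdorff dimension at most $s$. Proposition \ref{prop:upper} therefore gives Theorem \ref{thm:upper}, and together with Proposition \ref{prop:lower} it gives Theorem \ref{thm:generic}.

Every $x\in T_b^*$ is generic for some invariant measure, so $\dim_HT_b^*\leq D_b$. Conversely, $D_b$ is the supremum of $d(\nu)$ over ergodic $\nu$, and $D_b\geq\beta/4$. So Proposition \ref{prop:lower} gives $\dim_HT_b^*\geq D_b$. The remaining assertions of Theorem \ref{thm:main} are in Lemma \ref{lem:Db}.
\end{proof}

\begin{remark}\label{rem:open}
{\rm
Two things keep us from replacing $T_b^*$ by $T_b$ in the upper bound. First, Proposition \ref{prop:slicing} says nothing about the digits on stretches where $F'=0$. Without limiting frequencies, these digits might have unusually many useful parsings later on. Second, a very large partial quotient is governed by a quadratic inequality, which has many integer solutions when the two roots nearly coincide. We expect both phenomena to be too rare to affect the dimension, but we have no proof of this.
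}
\end{remark}

\end{document}
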